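\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\sD{\mathsf D}
\newcommand\hol{\mathrm{hol}}
\newcommand\dR{\mathrm{dR}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\IC}{IC}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}

\title[The converse of the Lefschetz theorem]{Coherent cohomology and the converse of the Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ogus determined in topological terms the cohomological dimension of the
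complement of a nonsingular subvariety of projective space. We solve the
same problem for subvarieties with ample normal bundle in every nonsingular
complex projective variety. The constant sheaf has to be replaced by perverse
sheaves. More generally, when the boundary of an open variety has $r$-ample
normal bundle, all coherent cohomology above degree $r$ is computed by one
regular holonomic complex. Topological criteria for ample subvarieties and
for partially ample effective divisors follow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let $X$ be a nonsingular complex projective variety, and let $Y\subset X$ be
a nonsingular subvariety of codimension $c$ with ample normal bundle. By a
theorem of Hartshorne \cite{H1,H2}, the groups
\begin{equation}\label{groups}
H^i(X\setminus Y,F),\qquad i\geq c,
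\end{equation}
have finite dimension for every coherent sheaf $F$. When do they vanish?

For $X=\PP^n$, following work of Barth \cite{Ba} and Hartshorne, the question
was answered by Ogus \cite{Og}. The groups \eqref{groups} vanish for all $F$
exactly when
$$H^j(\PP^n,\C)\rightarrow H^j(Y,\C)$$
is bijective for $j<\dim Y$. So coherent vanishing is not only sufficient for
the Lefschetz theorem, but also necessary. The proof is a study of local
cohomology on the cone $\C^{n+1}$, and the nonsingularity of the cone is
essential. For other $X$, the criterion is false as stated, and we know of no
earlier replacement valid for all $X$. We give one here.

\subsection{Duality}
The natural setting is a nonsingular variety $U$ which is the complement of an
effective Cartier divisor $D$ in a projective variety. We assume $\cO_D(D)$ is
$r$-ample. The definition is recalled in Section \ref{basics}. The case
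considered above is obtained by blowing up $Y$, with $r=c-1$.

In Section \ref{duality}, we construct a regular holonomic complex $\cG$ of
$\cD$-modules on $U$ for which
$$H^i(U,F)^\vee\cong\Ext^{-i}_{\cO}(F,\cG),\qquad i>r .$$
The constructible complex corresponding to $\cG$ is characterized by the
cohomology of constructible complexes on $U$. Hence, coherent cohomology above
degree $r$ can be reconstructed from constructible cohomology through the
Riemann--Hilbert correspondence.

\subsection{Lefschetz properties}
The consequences are drawn in Section \ref{lefschetz}. If $\cd(U)$ is the
coherent cohomological dimension and $e(U)$ is the top degree in which a
perverse sheaf on $U$ has cohomology, then
$$\max\big(\cd(U),r\big)=\max\big(e(U),r\big).$$
In particular, the groups \eqref{groups} vanish if and only if the Lefschetz
theorem holds for $Y\subset X$ with coefficients in every perverse sheaf on
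$X$. We obtain a characterization of the ample subvarieties of Ottem
\cite{Ot}, extending the one given there for $X=\PP^n$.

The criterion involves all perverse sheaves, and local systems do not suffice
in general. If a connected linear group acts on $X$ with finitely many orbits,
only the intersection complexes of local systems on the orbits are needed. The
group is not required to preserve $Y$.

\subsection{Methods}
The use of $\cD$-modules in the study of cohomological dimension goes back to
Ogus \cite{Og} and Lyubeznik \cite{Ly}. Formulations of the local theorem of
Ogus by perverse sheaves can be found in \cite{BBLSZ,RSW}. There, the relevant
$\cD$-modules are local cohomology modules and are holonomic from the start.

Our complex $\cG$ is instead produced by a representability theorem, as in
Neeman's approach to Grothendieck duality \cite{Ne}, and has no evident
finiteness property. Holonomicity is proven by combining a theorem of Totaro
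\cite{To} with the dimension count of Bernstein \cite{Be}. A similar count was
used by Hartshorne \cite{H1} to bound fields of formal rational functions.
Regularity is deduced from the irregular Riemann--Hilbert correspondence
\cite{DK,It,Mo} by rescaling exponential factors, an operation familiar from
irregular Hodge theory \cite{Sa}.

\section{Cohomological dimension}\label{basics}

\subsection{Definitions}
All varieties are irreducible and defined over $\C$. Let $U$ be a nonsingular
quasi-projective variety of dimension $n$. The \emph{cohomological dimension}
of $U$ is
$$\cd(U)=\max\{\,i\mid H^i(U,F)\neq0\text{ for some quasi-coherent }F\,\}.$$

Constructible sheaves are sheaves of complex vector spaces in the classical
topology, constructible for an algebraic stratification. We normalize the
perverse $t$-structure so that $\C_U[n]$ is perverse. Let
$$e(U)=\max\{\,i\mid H^i(U,P)\neq0\text{ for some perverse sheaf }P\,\}.$$
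Equivalently, $e(U)$ is the least $e$ for which every constructible sheaf with
support of dimension $d$ has no cohomology above degree $d+e$. The invariant
is Looijenga's \emph{cohomological excess}, see \cite{Ch}. By Artin's
vanishing theorem, $e(U)=0$ if $U$ is affine.

\subsection{Differential operators}
We use right $\cD_U$-modules, always quasi-coherent over $\cO_U$, and refer to
\cite{HTT} for the standard theory. Let $\sD(U)$ be the unbounded derived
category of complexes of sheaves of right $\cD_U$-modules with quasi-coherent
cohomology. Let $\sD^b_{\hol}(U)$ be the subcategory of bounded complexes with
holonomic cohomology. Algebraic de Rham cohomology is defined by
$$H^i_{\dR}(U,N)=H^i\big(U,N\otimes^{L}_{\cD}\cO\big).$$
It is computed by the Spencer complex
$$N\otimes\wedge^nT_U\rightarrow\cdots\rightarrow N\otimes T_U\rightarrow N,$$
placed in degrees $-n,\ldots,0$, and therefore commutes with direct sums. For a
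quasi-coherent sheaf $F$, the induced module $F\otimes_\cO\cD$ satisfies
\begin{equation}\label{induced}
\begin{aligned}
H^i_{\dR}(U,F\otimes\cD)&=H^i(U,F),\\
\Hom(F\otimes\cD,N[i])&=\Ext^i_{\cO}(F,N).
\end{aligned}
\end{equation}

Regularity is meant in the algebraic sense, so includes regularity at
infinity. By the Riemann--Hilbert correspondence \cite[Chapter 7]{HTT}, the
analytic de Rham functor $\DR$ is an equivalence between regular holonomic
complexes and constructible complexes. Modules correspond to perverse sheaves,
and
\begin{equation}\label{comparison}
H^i_{\dR}(U,N)=H^i\big(U,\DR(N)\big)
\end{equation}
for regular holonomic $N$. From the Spencer complex, we see
$$e(U)\leq\cd(U).$$
Our concern is the opposite inequality.

\subsection{Partial ampleness}\label{partial}
Let $r\geq0$. A line bundle $L$ on a projective scheme $Z$ is
\emph{$r$-ample} if, for every coherent sheaf $F$,
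$$H^i(Z,F\otimes L^m)=0\qquad\text{for } i>r,\ m\gg0 .$$
The property passes to closed subschemes. If $A$ is ample, every coherent
sheaf has a left resolution by finite sums of negative powers of $A$, and only
the first $\dim Z+1$ terms affect the vanishing. Hence, the condition need only
be checked for the sheaves $A^{-k}$, $k\geq 1$.

We require the following theorem of Totaro \cite[Section 6]{To}. Let $L$ be an
$r$-ample line bundle on a complex projective variety $Z$, and let $A$ be
ample. After replacing $A$ by a suitable power, there is a constant $\lambda$
for which
\begin{equation}\label{totaro}
H^i(Z,A^{-k}\otimes L^m)=0\qquad\text{for } i>r,\ k\geq1,\ m\geq\lambda k .
\end{equation}
Using a resolution as above, the same vanishing holds for
$F\otimes A^{-k}\otimes L^m$ for any fixed coherent sheaf $F$, with a constant
depending on $F$.

\subsection{Growth}\label{growth}
An \emph{$r$-convex compactification} of $U$ will mean a projective variety $X$
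with an effective Cartier divisor $D$ satisfying:
\begin{enumerate}
\item[(i)] $X\setminus D=U$,
\item[(ii)] the line bundle $\cO_D(D)$ is $r$-ample.
\end{enumerate}
Here, $X$ may be singular along $D$, and $D$ may be nonreduced.

\begin{prop}\label{bound}
Let $(X,D)$ be an $r$-convex compactification of $U$. There exist an ample line
bundle $A$ on $X$ and a constant $C$ for which
$$\dim H^i(U,A^{-k})\leq Ck^n\qquad\text{for } i>r,\ k\geq1 .$$
\end{prop}

\begin{proof}
The sheaf $\cO_D$ has a finite filtration whose quotients are coherent sheaves
on subvarieties of $D$. We apply \eqref{totaro} on each of these subvarieties,
with a common power $A$ of an ample bundle on $X$. We obtain an integer
$\lambda\geq 1$ for which
\begin{equation}\label{onD}
H^i\big(D,A^{-k}(mD)|_D\big)=0\qquad\text{for } i>r,\ k\geq1,\ m\geq\lambda k .
\end{equation}
In the direct limit
\begin{equation}\label{limit}
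H^i(U,A^{-k})=\varinjlim_m H^i\big(X,A^{-k}(mD)\big),
\end{equation}
the transition maps are then surjective from $m=\lambda k$ on. So
$H^i(U,A^{-k})$ is a quotient of
$$H^i\Big(X,\big(A^{-1}(\lambda D)\big)^{k}\Big).$$
The cohomology of the powers of a fixed line bundle on a projective variety of
dimension $n$ grows at most like $k^n$, see \cite[Example 1.2.33]{La}.
\end{proof}

\section{Duality}\label{duality}

\subsection{The dualizing complex}
Our main result describes all cohomology above degree $r$ at once.

\begin{thm}\label{main}
Let $U$ be a nonsingular variety with an $r$-convex compactification. There is
a regular holonomic complex $\cG$ on $U$, with cohomology in degrees less than
$-r$, and there are natural isomorphisms for all $i>r$,
\begin{enumerate}
\item[(i)] $H^i(U,F)^\vee\cong\Ext^{-i}_{\cO}(F,\cG)$ for quasi-coherent sheaves $F$,
\item[(ii)] $H^i_{\dR}(U,N)^\vee\cong\Hom(N,\cG[-i])$ for $\cD_U$-modules $N$,
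\item[(iii)] $H^i(U,P)^\vee\cong\Hom\big(P,\DR(\cG)[-i]\big)$ for perverse sheaves $P$.
\end{enumerate}
Among the constructible complexes concentrated in perverse degrees less than
$-r$, the complex $\DR(\cG)$ represents the functor
$K\mapsto H^0(U,K)^\vee$.
\end{thm}

The last assertion determines $\cG$ without reference to coherent sheaves.

\subsection{Representability}
Let $A$ be an ample line bundle on $U$. By \eqref{induced},
$$\Hom(A^{-k}\otimes\cD,N[i])=H^i(U,N\otimes A^k).$$
The right side commutes with direct sums in $N$, and vanishes for all $i$ and
$k$ only if $N=0$. Hence, $\sD(U)$ is compactly generated. The functor
$$N\mapsto H^0_{\dR}(U,N)^\vee$$
is cohomological and takes sums to products. By Brown representability
\cite[Theorem 3.1]{Ne}, there is an object $\cK\in\sD(U)$ with
\begin{equation}\label{rep}
\Hom(N,\cK)=H^0_{\dR}(U,N)^\vee\qquad\text{for all } N\in\sD(U).
\end{equation}
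For a line bundle $L$ on $U$, equations \eqref{induced} and \eqref{rep} give
\begin{equation}\label{sections}
H^{-i}(U,\cK\otimes L)=H^i(U,L^{-1})^\vee .
\end{equation}

The complex $\cK$ is usually very large. If $U$ is affine, $\cK$ is the sheaf
associated to the full linear dual of $\cO(U)$.

\subsection{Holonomicity}
We will use a lemma of Bernstein \cite{Be}. Let $M$ be a module over the Weyl
algebra
$$\mathsf A_n=\C\langle w_1,\ldots,w_n,\partial_1,\ldots,\partial_n\rangle .$$
Suppose $M$ is the union of increasing subspaces $M_k$, $k\geq1$, with
$\dim M_k=O(k^n)$, and each of the $2n$ generators maps $M_k$ to $M_{k+1}$.
Then $M$ is finitely generated and holonomic.

\begin{prop}\label{holonomic}
If $U$ has an $r$-convex compactification, then $\cH^{-i}(\cK)$ is holonomic
for $i>r$ and zero for $i>n$.
\end{prop}

\begin{proof}
Let $X$ and $A$ be as in Proposition \ref{bound}. We cover $U$ by affine open
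sets of the form
$$W=\{s\neq0\}\subset U,\qquad s\in H^0(X,A^a),$$
on which there are \'etale coordinates $w_1,\ldots,w_n$. Fix such a $W$, and
let
$$M=\Gamma\big(W,\cH^{-i}(\cK)\big)=\Hom\big(\cD_W,\cK|_W[-i]\big).$$
Let $H\subset U$ be the divisor of $s$, so $W=U\setminus H$. Consider the right
ideals
$$J_k=\cO_U(-kH)\cdot\cD_U\ \cong\ A^{-ak}\otimes\cD_U .$$
Each restricts to $\cD_W$ on $W$. Define $\Gamma_k\subset M$ to be the image of
the restriction map
$$\Hom(J_k,\cK[-i])=H^{-i}\big(U,\cK(kH)\big)\longrightarrow M .$$
The subspaces $\Gamma_k$ increase with $k$. Their union is $M$, since
cohomology on $U$ commutes with direct limits. By \eqref{sections},
\begin{equation}\label{size}
\dim\Gamma_k\leq\dim H^i(U,A^{-ak})
\end{equation}
whenever the right side is finite. In particular, $M=0$ for $i>n$.

Let $Q\in\cD(W)$. We claim there is an integer $b\geq 1$, \emph{independent of
$k$}, for which
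\begin{equation}\label{shift}
\Gamma_k\cdot Q\subset\Gamma_{k+b}\,.
\end{equation}
Cover $U$ by finitely many coordinate charts on which $H$ has an equation $h$.
On each chart, write
$$Q=\sum_{|\alpha|\leq b_1}f_\alpha\,\partial^\alpha,\qquad
h^{b_0}f_\alpha\in\cO_U .$$
Let $b=b_0+b_1+1$. By the Leibniz rule,
$\partial^\alpha h^{k+b}\in h^{k+b_0}\cD_U$, and therefore
$$Q\,h^{k+b}\in h^k\,\cD_U .$$
Left multiplication by $Q$ is thus a homomorphism of right $\cD_U$-modules
$$J_{k+b}\rightarrow J_k$$
defined on all of $U$. Precomposition with this homomorphism restricts over
$W$ to the right action of $Q$ on $M$. The claim \eqref{shift} follows.

Now let $i>r$. The coordinates $w_j$ and the dual vector fields generate a Weyl
algebra $\mathsf A_n\subset\cD(W)$. Choose a single $b$ for the $2n$
generators, and set $M_k=\Gamma_{bk}$. By \eqref{size} and Proposition
\ref{bound}, Bernstein's lemma applies. So $M$ is a holonomic
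$\mathsf A_n$-module. Finally, there is a surjection
$$M\otimes_{\mathsf A_n}\cD(W)\rightarrow M .$$
The source is the inverse image of a holonomic module under the \'etale map
$W\rightarrow\C^n$, and so is holonomic. Hence, $M$ is holonomic over $\cD(W)$.
\end{proof}

\subsection{Rescaling}
To pass from holonomic modules to perverse sheaves by \eqref{comparison}, we
need regularity. We will obtain it from a symmetry which preserves de Rham
cohomology but moves every irregular object.

Let $Z$ be a complex manifold. We use the following results, in which left and
right modules are identified as usual.

\begin{enumerate}
\item[(a)] D'Agnolo and Kashiwara \cite{DK} construct a fully faithful
contravariant triangulated functor $\Sol^E$ from holonomic complexes on $Z$ to
enhanced ind-sheaves. The latter are ind-sheaves on $Z\times\mathbb R$, taken
modulo those pulled back from $Z$. The functor commutes with inverse images.
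If $t$ is the coordinate on $\mathbb R$, the rank one connection with exponent
$\varphi$ is sent to
$$\mathbb E^{\varphi}=
\text{``}\varinjlim_{a\to\infty}\text{''}\ \C_{\{t+\operatorname{Re}\varphi\geq a\}}\,.$$
In particular, $\cO_Z$ is sent to $\mathbb E^0$.

\item[(b)] The essential image consists of the $\C$-constructible enhanced
ind-sheaves \cite{It}. These are the complexes whose cohomology objects have
normal form along the strata of a stratification: after blow-ups and ramified
covers, they are on small sectors direct sums of the $\mathbb E^\varphi$, with
$\varphi$ in a good set of meromorphic functions. Another description of the
image, by restriction to curves, is due to Mochizuki \cite{Mo}.

\item[(c)] For a holonomic module on a curve, the polar parts $\varphi$ which
occur in such a decomposition at a point are uniquely determined, and are the
exponential factors of the module \cite{Mo}. The module is regular at the point
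exactly when they all vanish.

\item[(d)] If $Z$ is projective, algebraic and analytic holonomic complexes
form equivalent categories. The equivalence is GAGA together with Malgrange's
theorem on the existence of good filtrations \cite{Ma}.
\end{enumerate}

The map $(z,t)\mapsto(z,2t)$ induces an autoequivalence of the category of
enhanced ind-sheaves which commutes with inverse images and sends
$\mathbb E^\varphi$ to $\mathbb E^{2\varphi}$. Goodness of a set of meromorphic
functions is a condition on the polar divisors of the functions and of their
differences, so is unaffected by the factors $2$ and $\frac12$. Hence, the image
in (b) is carried onto itself.

For every nonsingular projective variety $Z$, we thus obtain a $\C$-linear
triangulated autoequivalence
$$M\mapsto M^\sharp$$
of $\sD^b_{\hol}(Z)$. It commutes with inverse images, fixes $\omega_Z$, and
doubles exponential factors on curves.

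\begin{prop}\label{rescale}
Let $U$ be a nonsingular quasi-projective variety. There is a triangulated
autoequivalence $N\mapsto N^\sharp$ of $\sD^b_{\hol}(U)$ with the following
properties:
\begin{enumerate}
\item[(i)] it preserves the standard $t$-structure,
\item[(ii)] $H^i_{\dR}(U,N^\sharp)\cong H^i_{\dR}(U,N)$, naturally in $N$,
\item[(iii)] if $N^\sharp\cong N$, then $N$ is regular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $j:U\rightarrow Z$ be a nonsingular projective compactification. For a
point $z\in Z$, let $\iota_z$ denote the inclusion. Rescaling commutes with
$\iota_z^!$ and fixes $\C$ on a point. Therefore,
\begin{equation}\label{fibers}
\iota_z^!(M^\sharp)\cong\iota_z^!M\qquad\text{for all } M\in\sD^b_{\hol}(Z).
\end{equation}
The direct image $j_+$ identifies $\sD^b_{\hol}(U)$ with the full subcategory
of those $M$ for which $\iota_z^!M=0$ at all $z\notin U$. By \eqref{fibers},
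the subcategory is preserved by rescaling and by its inverse. We define
$N^\sharp$ by $j_+(N^\sharp)=(j_+N)^\sharp$.

To prove (i), stratify $U$ by nonsingular strata $S$ for which every
$\iota_S^!N$ has $\cO_S$-coherent cohomology. The functors $\iota_S^!$ and
$\iota_{S+}$ are left exact, and $N$ is an iterated extension of the complexes
$\iota_{S+}\iota_S^!N$. So $N$ lies in degrees $\geq0$ if and only if every
$\iota_S^!N$ does. On a connection over $S$, the functor $\iota_z^!$ is the
fiber placed in degree $\dim S$. Hence, $N$ lies in degrees $\geq0$ if and only
if
$$\dim\{\,z\in U\mid H^l(\iota_z^!N)\neq0\,\}\leq l\qquad\text{for all } l,$$
where the empty set has dimension $-\infty$. By \eqref{fibers}, the condition
holds for $N$ exactly when it holds for $N^\sharp$. The other half of the
$t$-structure is determined by orthogonality.

Property (ii) follows from $\omega_Z^\sharp\cong\omega_Z$ and the formula
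$$H^i_{\dR}(U,N)=\Hom\big(\omega_Z,\,j_+N[i+n]\big).$$

For (iii), we test regularity on curves \cite[Theorem 6.1.6]{HTT}. Let
$B\rightarrow U$ be a map from a nonsingular curve, and let
$f:\overline B\rightarrow Z$ be the extension to the nonsingular completion. The
complex $M=f^!j_+N$ satisfies $M^\sharp\cong M$. By (i) for $\overline B$, the
same is true of each cohomology module of $M$. At every point of $\overline B$,
the exponential factors of such a module form a finite set which is stable
under doubling. All the factors must therefore vanish, and $M$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $\cG$ by truncation,
$$\cG=\tau^{\leq-r-1}\cK .$$
By Proposition \ref{holonomic}, $\cG$ is a bounded holonomic complex. By
\eqref{rep} and the universal property of truncation,
\begin{equation}\label{universal}
\Hom(N,\cG)=H^0_{\dR}(U,N)^\vee
\end{equation}
for every $N\in\sD(U)$ concentrated in degrees less than $-r$.

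Let $\mathsf S\subset\sD^b_{\hol}(U)$ be the full subcategory of complexes
concentrated in degrees less than $-r$. We have $\cG\in\mathsf S$. By part (i)
of Proposition \ref{rescale}, rescaling is an autoequivalence of $\mathsf S$. By
part (ii), there are natural isomorphisms
\begin{align*}
\Hom(N^\sharp,\cG^\sharp)&\cong\Hom(N,\cG)=H^0_{\dR}(U,N)^\vee\\
&\cong H^0_{\dR}(U,N^\sharp)^\vee=\Hom(N^\sharp,\cG)
\end{align*}
for $N\in\mathsf S$. The Yoneda lemma yields $\cG^\sharp\cong\cG$. By part
(iii), $\cG$ is regular.

Statement (ii) of the Theorem is \eqref{universal} for the complex $N[i]$.
Statement (i) is the case $N=F\otimes\cD$, by \eqref{induced}. Statement (iii)
and the last assertion follow from \eqref{universal}, the Riemann--Hilbert
correspondence, and \eqref{comparison}. \qed

\section{Lefschetz properties}\label{lefschetz}

\subsection{The converse of Artin vanishing}
We compare first the two cohomological dimensions.

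\begin{thm}\label{dimension}
If a nonsingular variety $U$ has an $r$-convex compactification, then
$$\max\big(\cd(U),r\big)=\max\big(e(U),r\big).$$
\end{thm}

\begin{proof}
If $\cG=0$, both $\cd(U)$ and $e(U)$ are at most $r$ by Theorem \ref{main}.
Otherwise, let
\begin{equation}\label{lowest}
G=\cH^{-q}(\cG),\qquad q>r,
\end{equation}
be the lowest nonzero cohomology module. The groups in Theorem \ref{main}
vanish for $i>q$. For $i=q$, we find
\begin{equation}\label{top}
\begin{aligned}
H^q(U,F)^\vee&=\Hom_\cO(F,G),\\
H^q(U,P)^\vee&=\Hom\big(P,\DR(G)\big).
\end{aligned}
\end{equation}
Taking $F=G$ and $P=\DR(G)$, we conclude $\cd(U)=e(U)=q$.
\end{proof}

A simple $\cD_U$-module with nonzero de Rham cohomology in degree $q$ embeds in
$G$, which is regular and of finite length. We obtain a finiteness statement.

\begin{cor}
Let $U$ have an $r$-convex compactification, and suppose $q=\cd(U)>r$. Up to
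isomorphism, only finitely many simple $\cD_U$-modules $N$ satisfy
$H^q_{\dR}(U,N)\neq0$. All of them are regular holonomic.
\end{cor}

\subsection{Divisors}
By the Nakai--Moishezon criterion, an effective divisor is ample if and only if
its normal bundle is ample and its complement contains no complete curve. The
following result is an analogue for partial ampleness.

\begin{thm}\label{divisor}
Let $D$ be an effective Cartier divisor on a projective variety $X$ with
nonsingular complement $U$. Then $\cO_X(D)$ is $r$-ample if and only if
$\cO_D(D)$ is $r$-ample and $e(U)\leq r$.
\end{thm}

\begin{proof}
Suppose $\cO_X(D)$ is $r$-ample. Then so is $\cO_D(D)$. For $F$ coherent on $X$
and $i>r$,
$$H^i(U,F)=\varinjlim_m H^i\big(X,F(mD)\big)=0 .$$
Hence, $e(U)\leq\cd(U)\leq r$.

Conversely, the two conditions imply $\cd(U)\leq r$ by Theorem \ref{dimension}.
We finish as in \cite[Section 5]{Ot}. Fix $i>r$ and $k\geq1$. By \eqref{onD},
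the transition maps in \eqref{limit} are eventually surjective. Since the terms
have finite dimension, the maps are eventually bijective. The limit is zero, so
$$H^i\big(X,A^{-k}(mD)\big)=0\qquad\text{for } m\gg0 .$$
By Section \ref{partial}, $\cO_X(D)$ is $r$-ample.
\end{proof}

\subsection{Subvarieties}\label{subvarieties}
Let $X$ be a nonsingular projective variety of dimension $n$. Let $Y\subset X$
be a local complete intersection subscheme of pure codimension $c\geq1$, with
normal bundle $N_Y$. Let $E$ be the exceptional divisor of the blow-up
$\widetilde X$ of $X$ along $Y$. Following Ottem \cite{Ot}, $Y$ is \emph{ample}
if $\cO_{\widetilde X}(E)$ is $(c-1)$-ample.

A perverse sheaf $P$ on $X$ has the \emph{Lefschetz property} along $Y$ if
$$H^i(X,P)\rightarrow H^i(Y,P|_Y)$$
is bijective for $i<-c$ and injective for $i=-c$. For $P=\C_X[n]$, we have the
classical statement: restriction of cohomology is bijective below degree
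$\dim Y$ and injective in degree $\dim Y$.

\begin{thm}\label{ample}
The following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is ample,
\item[(ii)] $N_Y$ is ample and $\cd(X\setminus Y)\leq c-1$,
\item[(iii)] $N_Y$ is ample and every perverse sheaf on $X$ has the Lefschetz
property along $Y$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) is due to Ottem \cite{Ot}, and the passage to
(iii) is the usual proof of Lefschetz theorems. The new implication is from
(iii) to (ii).

\begin{proof}
Let $U=X\setminus Y$, and let $\pi:E\rightarrow Y$ be the projection. For
$m\geq c$,
$$R\pi_*\cO_E(mE)=\big(\Sym^{m-c}N_Y\otimes\det N_Y\big)[1-c].$$
If $\cO_E(E)$ is $(c-1)$-ample, testing on sheaves pulled back from $Y$ shows
$N_Y$ is ample. If $N_Y$ is ample, testing on the negative powers of an ample
bundle of the form $\pi^*B\otimes\cO_E(-E)$ shows $\cO_E(E)$ is $(c-1)$-ample.
So each of the three conditions implies $N_Y$ is ample and $(\widetilde X,E)$
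is a $(c-1)$-convex compactification of $U$.

By Theorems \ref{dimension} and \ref{divisor}, both (i) and (ii) then amount
to
\begin{equation}\label{excess}
e(U)\leq c-1 .
\end{equation}
By the long exact sequence of the pair $(X,Y)$, a perverse sheaf $P$ has the
Lefschetz property exactly when
\begin{equation}\label{compact}
H^i_c(U,P)=0\qquad\text{for } i\leq-c .
\end{equation}
Every perverse sheaf on $U$ extends to a perverse sheaf on $X$. By Verdier
duality, the vanishing \eqref{compact} for all $P$ is equivalent to
\eqref{excess}.
\end{proof}

\subsection{Group actions}
When $X$ has many vector fields, far fewer sheaves have to be tested.

\begin{thm}\label{orbits}
Let $Y\subset X$ be as in Section \ref{subvarieties}, with $N_Y$ ample. Suppose
a connected linear algebraic group acts on $X$ with finitely many orbits. Then
$Y$ is ample if and only if, for every orbit $O$ and every irreducible local
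system $\mathbb V$ on $O$, the intersection complex
$\IC(\overline O,\mathbb V)$ has the Lefschetz property along $Y$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{ample}. Suppose $Y$ is not ample, so
$q=\cd(U)\geq c$. Let $G$ be the module \eqref{lowest}, let $j:U\rightarrow X$
be the inclusion, and let
$$M=j_*G=\cH^0(j_+G).$$
The module $M$ is regular holonomic on $X$. Choose an ample line bundle $L$ on
$X$ which is linearized for the group action. By \eqref{top},
$$V_k=H^0(X,M\otimes L^k)=H^q(U,L^{-k})^\vee .$$
The sheaf $L^{-k}|_U$ is a quotient of a finite sum of negative powers of the
bundle $A$ of Proposition \ref{bound}, and $H^q(U,-)$ is right exact. Hence,
$V_k$ has finite dimension. Let $M_0\subset M$ be the image of
$$V_k\otimes L^{-k}\rightarrow M .$$
The sheaf $M_0$ is $\cO_X$-coherent. We fix $k$ large enough for $M_0$ to
generate $M$ over $\cD_X$.

Let $\xi$ be a vector field induced by the action. The linearization lifts
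$\xi$ to a global section of $L^{-k}\otimes\cD_X\otimes L^k$, locally of the
form $\xi+f$ for a function $f$. The lift acts on $M\otimes L^k$, and so
preserves $V_k$. By the Leibniz rule,
$$M_0\cdot\xi\subset M_0\,.$$
Then $\xi$ preserves every step of the good filtration $M_0\cdot\cD_X^{\leq l}$,
and the symbol of $\xi$ annihilates the associated graded module. The
characteristic variety of $M$ therefore lies in the union of the conormal
bundles of the orbits.

The same holds for every composition factor $M'$ of $M$. So the support of $M'$
is the closure of an orbit $O$. Near $O$, by Kashiwara's equivalence, $M'$ is
the direct image of a module on $O$ whose characteristic variety is the zero
section, in other words, of a connection. Since $M'$ is simple and regular,
$$\DR(M')=\IC(\overline O,\mathbb V)$$
for an irreducible local system $\mathbb V$ on $O$.

By \eqref{top}, $H^q\big(U,\DR(M)\big)\neq0$. Hence, some composition factor
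satisfies $H^q\big(U,\IC(\overline O,\mathbb V)\big)\neq0$. By Verdier duality,
$$H^{-q}_c\big(U,\IC(\overline O,\mathbb V^\vee)\big)\neq0 .$$
Since $-q\leq-c$, the condition \eqref{compact} fails.
\end{proof}

For $X=\PP^n$, there is a single simply connected orbit, and we recover the
criterion of Ogus. Theorem \ref{orbits} applies to every nonsingular projective
spherical variety, for example to the spaces of complete quadrics.

\subsection{Sharpness}
The positivity of the boundary cannot be dropped. In Serre's example
\cite[Chapter VI]{H2}, $X$ is a ruled surface over an elliptic curve and $D$ is
a section with trivial normal bundle. The complement $U$ is Stein but not
affine. Perverse sheaves on a Stein manifold have no cohomology in positive
degrees \cite[Theorem 10.3.8]{KS}, so
$$e(U)=0,\qquad\cd(U)=1 .$$
Here, $\cO_D(D)$ is $1$-ample but not $0$-ample. The maximum with $r$ in
Theorem \ref{dimension} is therefore needed.

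Local systems on $X$ do not suffice in Theorem \ref{ample}. Let $X$ be the
blow-up of $\PP^2$ at a point, and let $Y$ be a line disjoint from the
exceptional curve $B$. The normal bundle of $Y$ is ample. All local systems on
$X$ are constant and have the Lefschetz property. However, $Y$ is not ample.
The failure is detected by the perverse sheaf $\C_B[1]$.

Two questions are left open. The compactification enters the proof of Theorem
\ref{main} only through the estimate of Proposition \ref{bound}. We do not know
whether finite dimensionality of coherent cohomology above degree $r$ would be
enough. Nor do we know whether $\cG$ is always of geometric origin. If so,
condition (iii) of Theorem \ref{ample} could be restricted to perverse sheaves
of geometric origin.

\end{document}
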